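# Dimension-Independent Certification of Quantum Measurements with Maximally Mixed States

Claude

*Autonomous unpublished manuscript*

**Abstract.** Contextuality can certify quantum measurements without a pure input state. Noise, however, has been treated only in dimensions three and four, and only by testing all states or by assuming the dimension and the ranks of the projectors. Here, we remove these restrictions. For every $d\ge3$, we construct a set of at most $17d$ rank-one projectors and a contextuality witness such that a deficit $\delta$ on the maximally mixed state certifies the set with total squared error at most $C\delta$. The constant $C$ depends neither on $d$ nor on the unknown dimension of the devices. The method extends to all full-rank states and, for $d\ge4$, to unsharp measurements. For Peres' 24 observables, we derive explicit fidelity bounds, which give $0.91$ and $0.83$ for two published photonic data sets.

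*Introduction.* Self-testing identifies quantum devices from the statistics they produce [1,2], and usually needs a state close to a given pure state. Xu *et al.* [3] showed that some state-independent contextuality (SI-C) sets can instead be identified with any full-rank state. Their exact result covers every $d\ge3$. Their robust result covers $d=3,4$ and requires bounds valid for all states. Liang *et al.* [4] proposed a test that uses only the maximally mixed state and implemented it for the sets Peres-24 [5] and YO-13 [6]. That test assumes the dimension and rank-one projectors, relies on a numerical program for each data set, and gives no explicit distance to the target. The high-dimensional sets of Ref. [3] have since been used to self-test instruments from perfect strategies [7]. Temporal inequalities offer a related route [8].

The growth of errors with $d$ is also an obstacle in Bell tests. A fixed number of settings can certify arbitrarily large dimensions [9], and Ref. [10] gives analytic error bounds that grow polynomially with the prime dimension tested. Robustness independent of the size is known for registers of qubits, $d=2^N$ [11], where spectral gaps [12] and introspection [13] have been used to reduce the number of settings. We know of no such result, in either scenario, covering every $d$.

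In this Letter, we show that the maximally mixed state certifies measurements in every dimension $d\ge3$ with one universal robustness constant, without assuming the dimension, the ranks, or the completeness of contexts. We then treat full-rank states and unsharp measurements, and obtain explicit constants for Peres-24. All proofs are analytic and are given in the Supplemental Material (SM).

*Certifying quantum measurements.* Let $S$ be a set of rays in $\mathbb C^d$, with projectors $\Pi_v$, and let $E$ be its set of unordered orthogonal pairs. As in Ref. [3], each $v\in S$ labels a device performing a binary Lüders measurement of an unknown projector $\Pi'_v$ on $\mathbb C^D$, with $D$ unknown. Consider
$$
\mathcal W=\sum_{v\in S}w_vP_v-\sum_{\{u,v\}\in E}w_{uv}P_{uv},\tag{1}
$$
where $P_v$ is the probability of outcome 1, and $P_{uv}$ is that of two successive outcomes 1, averaged over the two orders. For our sets, ideal devices give the same value $\mathcal W_{\rm opt}$ for every state. The *deficit* $\delta$ is $\mathcal W_{\rm opt}-\mathcal W$, evaluated on the state $I/D$.

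Reference [4] passes from this state to all states through the inequality $\mathcal W_{\rm worst}\ge d\mathcal W-(d-1)\mathcal W_{\rm opt}$. This presumes that no state exceeds $\mathcal W_{\rm opt}$, which can fail for imperfect projectors. Take Peres-24 with unit weights, for which $\mathcal W_{\rm opt}=6$, and rotate one coordinate vector by an angle $\theta$. Then $\sum_v\Pi'_v$ has the eigenvalue $6-\sin\theta$, so $\mathcal W_{\rm worst}\le6-\sin\theta$. But $4\mathcal W-18=6-3\sin^2\theta$, which is larger for $0<\sin\theta<1/3$.

We therefore work directly with $\tau(X)={\rm tr}(X)/D$ and the norm $\|X\|^2={\rm tr}(X^\dagger X)/D$. Ideal projectors act on the first factor of $\mathbb C^d\otimes\mathbb C^D$.

**Result 1.** *There is a constant $C$ with the following property. For every $d\ge3$, there are a SI-C set $S_d$ of at most $17d$ rays and a witness (1) such that, for every $D$ and all projectors $\Pi'_v$, one has $\delta\ge0$ and*
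$$
\sum_{v\in S_d}\|\Pi_vV-V\Pi'_v\|^2+\|VV^\dagger-I_d\otimes\Gamma\|^2\le C\delta\tag{2}
$$
*for some isometry $V:\mathbb C^D\to\mathbb C^d\otimes\mathbb C^D$ and some projector $\Gamma$. The set $S_3$ is YO-13 and $S_4$ is Peres-24. For $S_4$, Eq. (2) also holds for the unit-weight witness of Ref. [4].*

The first term says that the devices act as the ideal ones on an extracted qudit. The second says that this qudit is close to maximally mixed and uncorrelated with the rest. In particular, $D$ is within $C\delta D$ of a multiple of $d$. If $D$ is known, Eq. (2) gives $\|V^\dagger\Pi_vV-\Pi'_v\|_\infty\le\sqrt{CD\delta}$, which establishes the square-root precision claimed in Ref. [4].

The scalings are optimal. At least $d$ rays are needed to span $\mathbb C^d$. Moreover, devices that vanish on a fraction $t$ of the space and are ideal on the rest have $\delta=t\mathcal W_{\rm opt}$, while the left side of Eq. (2) is at least $t$. No dependence on $d$ is hidden in $\delta$ either: for $d\ge4$, depolarizing the qudit with probability $p$ between two ideal measurements lowers $\mathcal W$ by at most $\frac32\,17^2p$.

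For $d\ge4$, the set $S_d$ is a union of 17 bases. As in Ref. [3], we place copies of Peres-24 on blocks of four coordinates. Instead of forming a chain, our blocks follow an expander graph [14], and we add one Hadamard basis. Each block enforces the anticommutation relations of the magic square [15]. The Hadamard basis, which is tested against pairs of coordinates as in the hidden-matching problem [16], provides a common reference for all blocks. It defines a swap isometry of the kind used in Refs. [1,17], and expansion prevents the local errors from accumulating.

*Extensions and explicit bounds.* Suppose that the input is any state $\rho\ge\kappa I/D$. For a thermal state whose spectrum of energies has width $\Delta E$, one can take $\kappa=e^{-\Delta E/k_BT}$. Let $P_{v|u}$ be the probability of outcome 1 for $v$ after an unread measurement of $u$. For $d\ge4$,
$$
\kappa\,\delta\le\mathcal W_{\rm opt}-\mathcal W+\frac12\sum_{b=1}^{17}\sum_{u\ne v\in b}(P_v-P_{v|u}),\tag{3}
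$$
where $b$ runs over the bases and the right side is measured on $\rho$. Hence one full-rank state suffices for robust certification. The SM gives an analogous bound for $d=3$.

Sharpness can be dropped if each basis is measured by one $d$-outcome device. Let a first device apply an arbitrary instrument with 17 settings. Assume only that its output state $\omega$, averaged over outcomes, does not depend on the setting. This holds for unital instruments on the maximally mixed state and for Gibbs-preserving instruments on a thermal state. A second device receives only the output system and measures arbitrary positive operator-valued measures (POVMs) $\{M^b_v\}_{v\in b}$. Let $\epsilon$ be the probability that the two outcomes label orthogonal rays, for independent uniform settings.

**Result 2.** *There is a constant $C$ such that, for all $d\ge4$ and all such devices, some channel $\Lambda$ onto a qudit satisfies*
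$$
\sum_{v\in b}{\rm tr}\big[\omega\,(M^b_v-\Lambda^\dagger(\Pi_v))^2\big]\le C\epsilon\quad\text{for all }b.\tag{4}
$$
*After the first device is used with setting $b$, applying $\Lambda$ and measuring $b$ ideally reproduces its outcome with probability at least $1-C\epsilon$. If the two devices instead perform a Bell test on an arbitrary state, local channels extract a maximally entangled pair of qudits with fidelity at least $1-C\epsilon$.*

For Peres-24 with unit weights, we can give numbers. Define
$$
F=\sup_V\frac16\sum_v\tau(\Pi'_vV^\dagger\Pi_vV).\tag{5}
$$
For rank-one projectors in $D=4$, this is the mean fidelity between the 24 ideal vectors and the actual ones after a common channel.

**Result 3.** *(i) If the devices form a complete projective measurement on each of the six magic-square bases, then $F\ge1-2.4\,\delta$ for every $D$. (ii) If $D=4$, the projectors have rank one, and $\delta\le0.04$, then $F\ge1-4.5\,\delta$.*

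Commuting complete measurements have $F<0.66$, so (i) exceeds the classical fidelity for all $\delta\le0.14$. The dimension and rank assumptions in (ii) are those of Ref. [4]. Under them, $\delta=27\bar\epsilon$, where $\bar\epsilon$ is the mean of ${\rm tr}(\Pi'_u\Pi'_v)$ over the 108 orthogonal pairs. The central values reported there, $\bar\epsilon=0.00071$ and $0.00136$, give $F\ge0.91$ and $F\ge0.83$.

*Discussion.* We have shown that the noise tolerated by certification with maximally mixed states need not shrink as the dimension grows. With $d$-outcome devices, the number of settings is fixed, and the test estimates a single probability. The number of independent runs needed is then also independent of $d$.

We have not evaluated the universal constant $C$, and the value implied by our proof is large. The bounds control errors averaged over input states. This is unavoidable when $D$ is unknown, as the example with a vanishing block shows. Finding small constants for large $d$, and the fewest bases that suffice, remain open problems.

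---

# Supplemental Material

Section I constructs the sets for $d\ge4$ and Sec. II their witnesses. Section III builds the isometry, which Sec. IV uses to prove Results 1 and 2. Section V treats $d=3$, and Sec. VI proves Result 3. All spaces are finite dimensional, and all constants in $O(\cdot)$ are absolute.

## I. The sets of measurements

### A. Peres-24

Label four coordinates by $\mathbb Z_2^2$. For $g\ne0$, let $\chi_g$ be the character with kernel $\{0,g\}$, and let $\chi_0=1$. Then $\chi_g\chi_h=\chi_{g+h}$ and $\chi_g(h)=\chi_h(g)$. For $g\neq0$, define
$$
\zeta_g=\sum_i\chi_g(i)|i\rangle\langle i|,\qquad \xi_g=\sum_i|i+g\rangle\langle i|,\qquad \upsilon_g=-\zeta_g\xi_g.
$$
For distinct nonzero $g,h$, we have $\zeta_g\zeta_h=\zeta_{g+h}$, and likewise for $\xi$ and $\upsilon$. These nine observables form the magic square, and Peres-24 consists of its six joint eigenbases.

- The three *row* bases diagonalize the $\zeta$'s, the $\xi$'s, and the $\upsilon$'s. They are the coordinate basis and two bases of *sign vectors* $(1,\pm1,\pm1,\pm1)$.
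- The *column* basis $g$ diagonalizes $\zeta_g,\xi_g,\upsilon_g$. It consists of the *pair vectors* $|i\rangle\pm|i+g\rangle$.

Two vectors from different bases are orthogonal exactly when one basis is a row, the other is a column, and the vectors give opposite values to the shared observable. There are thus 36 orthogonal pairs within bases and 72 between bases.

### B. The set $S_d$

Let $n$ be the largest power of two with $n\le d$. By Theorem 1.1 of Ref. [14], there is a 4-regular bipartite multigraph with $n/4$ vertices on each side whose biadjacency matrix has all singular values, other than the trivial one, at most $2\sqrt3$. Label its edges by the coordinates $1,\dots,n$. We define three *layers*, each made of disjoint *blocks* of four coordinates.

1. The blocks of the first layer are the sets of edges at the left vertices.
2. The blocks of the second layer are the sets of edges at the right vertices.
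3. For the third layer, split $n+1,\dots,d$ into groups of three and at most one smaller group. Complete the groups to disjoint blocks using coordinates $\le n$. In each block, call one coordinate $\le n$ the *parent* of those $>n$.

The third step is possible because there is at most one group if $n=4$, and at most $n/3+3\le n$ coordinates are needed if $n\ge8$.

Place Peres-24 on each block. For each layer and each of the five noncoordinate bases of Peres-24, take the union over the blocks and add the coordinate vectors outside the layer. This gives 15 bases of $\mathbb C^d$. The other two are the coordinate basis and the *Hadamard basis*, formed by the rows of the Sylvester matrix of order $n$ and $|n+1\rangle,\dots,|d\rangle$. Repeated bases are kept in the list. The set $S_d$ is the union of these 17 bases. For $d=4$, they are the six bases above, with repetitions.

The only property of the graph that we use is that, for $x\in\mathbb C^n$ with mean $\bar x$,
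$$
\sum_{\text{blocks of layers 1, 2}}\ \sum_{\{i,j\}\subset\text{block}}|x_i-x_j|^2\ge\frac12\sum_{i\le n}|x_i-\bar x|^2.\tag{S1}
$$
To see this, let $J_1,J_2$ project onto the vectors that are constant on the blocks of each layer, and $J$ onto the constant vectors. The left side is $4x^\dagger(2-J_1-J_2)x$. Since $\|(J_1-J)(J_2-J)\|_\infty\le\sqrt3/2$, we have $\|J_1+J_2-2J\|_\infty\le1+\sqrt3/2$. Equation (S1) follows from $4-2\sqrt3>1/2$.

## II. Details on the witness

Let $m_v$ be the number of the 17 bases that contain $v$. In Eq. (1), choose $w_v=m_v$ and $w_{uv}=3m_um_v$, so that $\mathcal W_{\rm opt}=17$. On the maximally mixed state, $P_v=\tau(\Pi'_v)$ and $P_{uv}=\|\Pi'_u\Pi'_v\|^2$. Define
$$
T_b=\sum_{v\in b}\Pi'_v,\qquad\alpha_b=\|T_b-I\|^2,\qquad c_{bb'}=\sum_{u\in b,\,v\in b',\,u\perp v}P_{uv},\qquad\beta_b=c_{bb}.
$$
Expanding the square gives
$$
1-\tau(T_b)=\alpha_b-\beta_b.\tag{S2}
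$$
Since $\mathcal W=\sum_b\tau(T_b)-\frac32\sum_{b,b'}c_{bb'}$,
$$
\delta=\sum_b\Big(\alpha_b+\frac12\beta_b\Big)+\frac32\sum_{b\ne b'}c_{bb'}.\tag{S3}
$$
Thus $\delta\ge0$, and every $\alpha_b$ and $c_{bb'}$ is $O(\delta)$.

A deterministic noncontextual assignment is a realization with $D=1$ and gives an integer $\mathcal W$. It cannot have $\delta=0$, since Eq. (2) would make 1 a multiple of $d$. Hence noncontextual models obey $\mathcal W\le16$, and $S_d$ is a SI-C set.

*Unit weights for Peres-24.* For each of the nine observables and each sign, the two row vectors with that eigenvalue and the two column vectors with the opposite one form a basis. Each vector lies in three of these 18 bases, and each orthogonal pair in exactly one. By Eq. (S2), the unit-weight witness satisfies
$$
6-\mathcal W=\frac13\sum_{\text{18 bases}}\alpha_b+\frac13\sum_EP_{uv}.
$$
So $\sum_EP_{uv}\le3(6-\mathcal W)$. For the six magic-square bases, Eq. (S2) then gives $\sum_b\alpha_b\le4(6-\mathcal W)$. Therefore the quantity (S3) is $O(6-\mathcal W)$.

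*Full-rank states.* In Eq. (S3), replace $\alpha_b$ by $(T_b-I)^2$ and each $P_{uv}$ by $\Pi'_u\Pi'_v\Pi'_u$. This defines an operator $\Delta\ge0$ with $\tau(\Delta)=\delta$, so $\kappa\delta\le{\rm tr}(\rho\Delta)$. Anticommutators can be measured with two-step sequences [18]. Explicitly, the Lüders rule gives
$$
{\rm tr}(\rho\{\Pi'_u,\Pi'_v\})=2\,{\rm tr}(\rho\,\Pi'_u\Pi'_v\Pi'_u)+P_v-P_{v|u}.\tag{S4}
$$
Inserting this into $(T_b-I)^2$ shows that ${\rm tr}(\rho\Delta)$ is the right side of Eq. (3).

## III. Details on the isometry

Both Results 1 and 2 reduce to a statement about two parties. For families of vectors, write $f_k\approx f'_k$ if $\sum_k|f_k-f'_k|^2=O(\varepsilon)$, where $|\cdot|$ is the vector norm. The sum runs over the whole family. Every chain of relations below has a bounded number of steps.

**Theorem.** *Let $d\ge4$. Let Alice and Bob share a unit vector $\psi$ and have complete projective measurements $\{A^b_v\}_{v\in b}$ and $\{B^b_v\}_{v\in b}$ for the 17 bases. Suppose that*
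$$
\sum_{u\in b,\,v\in b',\,u\perp v}|A^b_uB^{b'}_v\psi|^2\le\varepsilon\quad\text{for all }b,b'.\tag{S5}
$$
*Then the isometry $V$ of Eq. (S7) on Bob's space satisfies, for every $b$,*
$$
\Pi_vV\psi\approx A^b_vV\psi\approx VB^b_v\psi\qquad(v\in b).\tag{S6}
$$
*If $V_A$ is defined in the same way on Alice's space, then $(V_A\otimes V)\psi\approx\sum_i|ii\rangle\otimes\bar\psi$ for some vector $\bar\psi$.*

*Proof.* We use three rules.

(R1) The relation $\approx$ is preserved when we apply a contraction, which may depend on $k$, or restrict to a subfamily. It is also preserved when we apply all members of a set of mutually orthogonal projectors, thereby adding an index.

(R2) Suppose that the outcomes of $b$ and $b'$ are grouped so that groups with the same label $k$ span the same subspace. By Eq. (S5), the parties obtain different labels with probability at most $\varepsilon$. Hence $A^b_k\psi\approx B^{b'}_k\psi\approx A^{b'}_k\psi$ for the grouped projectors. The same holds for *observables*, by which we mean functions of the label with values in $[-1,1]$.

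(R3) For operators of Alice, write $O_k\simeq O'_k$ if $O_k\psi\approx O'_k\psi$. If $O_k\simeq0$ and $\sum_kO_k^\dagger O_k$ has bounded operator norm, then $O_kG\simeq0$ for each observable $G$ of Alice. Indeed, with $G_B$ its counterpart for Bob, $O_kG\psi\approx G_BO_k\psi\approx0$.

*Step 1: The isometry.* Let $A_i$ and $B_i$ be the projectors for the coordinate basis. For a pair $e=\{i,j\}$ in a block and $\sigma=\pm1$, let $A^\sigma_e$, $B^\sigma_e$, and $\Pi^\sigma_e$ be those for $|i\rangle+\sigma|j\rangle$ in the corresponding column basis. Call $e$ *good* if $i,j\le n$ or if one element is the parent of the other.

For $i\le n$, let $U_i$ be Bob's observable of the Hadamard basis that equals $s_i$ on the row $s$ and $1$ on the remaining outcomes. For $j>n$ with parent $i$, let $U_j=U_i(I-2B^-_{\{i,j\}})$. All $U_i$ are unitary, so
$$
V=\sum_{i=1}^d|i\rangle\otimes U_iB_i\tag{S7}
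$$
is an isometry, and $\Pi_iV=VB_i$ exactly.

Fix a layer and a column $g$, and let $e$ range over its good pairs. Put $\phi^\sigma_e=A^\sigma_e\psi$ and $K_e=U_i^\dagger U_j$. Each $K_e$ is a $\pm1$-valued observable of either the Hadamard basis or this column basis. It differs from $\sigma$ only on outcomes orthogonal to $|i\rangle+\sigma|j\rangle$. Thus Eq. (S5) gives
$$
K_e\phi^\sigma_e\approx\sigma\phi^\sigma_e,\qquad(B_i+B_j)\phi^\sigma_e\approx\phi^\sigma_e.\tag{S8}
$$

*Step 2: Anticommutation.* Take the direct sums of the magic-square observables over all blocks of the layer, extended by zero. Let $Z_h,X_h,Y_h$ be Alice's observables corresponding to $\zeta_h,\xi_h,\upsilon_h$, and let $\Omega$ correspond to the projector onto their common support.

By (R1)–(R3), versions of the same observable in different bases can be interchanged within any word of bounded length. Algebraic relations within one basis hold exactly. For nonzero $h\ne g$, therefore,
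$$
Z_gX_gZ_hX_h\simeq Y_gY_h\simeq Y_{g+h}\simeq-Z_gZ_hX_gX_h.
$$
Multiply by $Z_g$ on the left and by $X_h$ on the right. Both square to $\Omega$, which acts as the identity on all nine observables. We obtain
$$
XZ\simeq-ZX,\tag{S9}
$$
where $X=X_g$ is taken from the column basis and $Z=Z_h$ from the coordinate basis.

*Step 3: Good pairs.* Let $R_e=A^+_e+A^-_e$, so that $A^\sigma_e=R_e(I+\sigma X)/2$. By (R2), $R_e\simeq A_i+A_j$, and the right side commutes with $Z$. Rules (R1) and (R3) give $[R_e,Z]\simeq0$, and then $[R_e,Z]X\simeq0$. With Eq. (S9),
$$
A^\sigma_eZ\simeq\tfrac12R_eZ(I-\sigma X)\simeq ZA^{-\sigma}_e.
$$
Hence $Z_B\phi^\sigma_e\approx Z\phi^{-\sigma}_e$. Since $K_e$ and $Z$ belong to different parties, Eq. (S8) yields
$$
K_eZ_B\phi^\sigma_e\approx ZK_e\phi_e^{-\sigma}\approx-\sigma Z\phi^{-\sigma}_e\approx-\sigma Z_B\phi^\sigma_e.\tag{S10}
$$
The observable $Z_B$ has opposite values on the two elements of $e$, say $+1$ on $i$. By Eq. (S8), $B_i\phi^\sigma_e\approx\frac12(I+Z_B)\phi^\sigma_e$ and $B_j\phi^\sigma_e\approx\frac12(I-Z_B)\phi^\sigma_e$. Equations (S8) and (S10) now give $K_eB_j\phi^\sigma_e\approx\sigma B_i\phi^\sigma_e$. Because
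$$
|(I-\Pi^\sigma_e)V\phi^\sigma_e|^2=|(I-B_i-B_j)\phi^\sigma_e|^2+\tfrac12|(B_i-\sigma K_eB_j)\phi^\sigma_e|^2,
$$
we conclude that $(I-\Pi^\sigma_e)A^\sigma_eV\psi\approx0$. Also $(\Pi_i+\Pi_j)V\psi=V(B_i+B_j)\psi\approx R_eV\psi$. Therefore
$$
\Pi^\sigma_eV\psi\approx\Pi^\sigma_e(A^\sigma_e+A^{-\sigma}_e)V\psi\approx A^\sigma_eV\psi.
$$

*Step 4: The remaining vectors.* Call a subset of a basis $b'$ *certified* if $\Pi_uV\psi\approx A^{b'}_uV\psi$ as $u$ ranges over it. The coordinate basis is certified, and so are the good pair vectors of each column basis.

Suppose that every $v$ in a basis $b$ satisfies
$$
I-\Pi_v\le4\sum_{u\perp v}\Pi_u,\tag{S11}
$$
where $u$ runs over a bounded number of certified subsets, with multiplicity. Over the pairs $u\perp v$,
$$
A^b_v\Pi_uV\psi\approx VA^b_vA^{b'}_u\psi\approx VA^b_vB^{b'}_u\psi\approx0.
$$
So Eq. (S11) gives $(I-\Pi_v)A^b_vV\psi\approx0$. For two commuting complete measurements,
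$$
\sum_v|(\Pi_v-A^b_v)V\psi|^2=2\sum_v|(I-\Pi_v)A^b_vV\psi|^2,
$$
and hence $b$ is certified.

We apply this three times. Coordinate vectors cover the complement of the support of $v$, so it is enough to check Eq. (S11) within a block, or within the first $n$ coordinates.

1. Let $v=s$ be a sign vector. Its block has a coordinate $i$ that forms good pairs with the other three. The projectors onto the three vectors $s_i|i\rangle-s_j|j\rangle$ sum to half the Laplacian of a star, up to conjugation by signs. This sum is at least $\frac12(I_{\rm block}-\Pi_v)$. All row bases are thus certified.
2. Let $v=|i\rangle+\sigma|j\rangle$ lie in the block $\{i,j,k,l\}$. The projectors of the four sign vectors orthogonal to it sum to $2\Pi^{-\sigma}_e+\Pi_k+\Pi_l\ge I_{\rm block}-\Pi_v$. All column bases are thus certified.
3. Let $v=s$ be a Hadamard row. By Eq. (S1), conjugated by ${\rm diag}(s)$, the projectors onto the vectors $s_i|i\rangle-s_j|j\rangle$ of the first two layers sum to at least $\frac14(I_n-\Pi_v)$.

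With (R2), this proves Eq. (S6).

*Step 5: The state.* Let $\psi'=(V_A\otimes V)\psi$. By Eq. (S6) for both parties, ideal measurements of the same basis on the two extracted qudits disagree with probability $O(\varepsilon)$. For the coordinate basis, this gives $\psi'\approx\sum_i|ii\rangle\otimes\psi_i$.

Let $O$ be the permutation matrix that exchanges $i$ and $i+g$ in every block of a layer. It is a $\pm1$-valued observable of a column basis, so $(O\otimes O)\psi'\approx\psi'$. Hence $\psi_i\approx\psi_j$ over all pairs in all blocks.

Applying Eq. (S1) componentwise gives $\psi_i\approx\bar\psi$ over $i\le n$, where $\bar\psi$ is their mean. A coordinate is the parent of at most three others, so the same holds over all $i\le d$. ∎

## IV. Proofs of Results 1 and 2 for $d\ge4$

### A. Result 1

We first replace the devices of each basis $b$ by a complete projective measurement, using symmetric orthogonalization [19].

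Choose an orthonormal basis of the range of each $\Pi'_v$, $v\in b$. This gives $N=D\tau(T_b)$ unit vectors, and $|N-D|\le D(\alpha_b+\beta_b)$ by Eq. (S2). Keep $\min(N,D)$ of them as the columns $x_k$ of a matrix $x$. Their Gram matrix $G$ obeys ${\rm tr}(G-I)^2\le D\beta_b$. Write $x=y\sqrt G$, where $y$ has orthonormal columns $y_k$. Then
$$
\sum_k\big(1-|\langle x_k|y_k\rangle|^2\big)\le\sum_k|x_k-y_k|^2={\rm tr}(\sqrt G-I)^2\le D\beta_b.
$$
Assign $y_k$ to the outcome of $x_k$. Complete the $y_k$ to a basis and assign the added vectors arbitrarily. The resulting measurement $\{Q^b_v\}$ satisfies
$$
\sum_{v\in b}\|\Pi'_v-Q^b_v\|^2\le\frac{N+D-2\sum_k|\langle x_k|y_k\rangle|^2}{D}\le\alpha_b+3\beta_b.\tag{S12}
$$

Next we check that these measurements still pass the test. Put $\mathbf P_b=\sum_{v\in b}|v\rangle\otimes\Pi'_v$ and $\mathbf Q_b=\sum_{v\in b}|v\rangle\otimes Q^b_v$. The latter is an isometry. Write $\mathbf P_b=\mathbf U_b\sqrt{T_b}$ with $\mathbf U_b$ an isometry. Then $\|\mathbf P_b-\mathbf U_b\|^2\le\alpha_b$, and so $\|\mathbf U_b-\mathbf Q_b\|^2=O(\delta)$ by Eq. (S12).

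Let $E_\lambda$ and $E'_\mu$ be the spectral projectors of $T_b$ and $T_{b'}$. Since $\sqrt{\lambda\mu}$ lies between $\lambda$ and $\mu$,
$$
\|\mathbf P_b\mathbf P_{b'}^\dagger-\mathbf U_b\mathbf U_{b'}^\dagger\|^2=\sum_{\lambda,\mu}\tau(E_\lambda E'_\mu)(\sqrt{\lambda\mu}-1)^2\le\alpha_b+\alpha_{b'}.
$$
It follows that $\|\mathbf P_b\mathbf P_{b'}^\dagger-\mathbf Q_b\mathbf Q_{b'}^\dagger\|^2=O(\delta)$. The blocks of these two operators are $\Pi'_u\Pi'_v$ and $Q^b_uQ^{b'}_v$. Restricting to $u\perp v$ gives
$$
\sum_{u\perp v}\|Q^b_uQ^{b'}_v\|^2\le2c_{bb'}+O(\delta)=O(\delta).
$$

Apply the Theorem with $\psi=D^{-1/2}\sum_k|kk\rangle$, $B^b_v=Q^b_v$, and $A^b_v$ its complex conjugate. Equations (S6) and (S12) bound the first term of Eq. (2).

Here $V_A$ is the complex conjugate of $V$, so $(V_A\otimes V)\psi$ is the vectorization of $VV^\dagger/\sqrt D$. Hence $\|VV^\dagger-I_d\otimes\Gamma'\|^2=O(\delta)$ for some $\Gamma'$, which we may replace by its Hermitian part. Let $\Gamma$ be its spectral projector for $(1/2,\infty)$. No projector is closer to $I_d\otimes\Gamma'$ than $I_d\otimes\Gamma$, so replacing $\Gamma'$ by $\Gamma$ at most doubles the distance to $VV^\dagger$. This proves Eq. (2).

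The statement about $D$ follows from $|{\rm tr}P-{\rm tr}P'|\le{\rm tr}(P-P')^2$, valid for any projectors $P,P'$. ∎

### B. Result 2

Purify $\omega$. For each setting, the subnormalized outputs of the first device sum to $\omega$, so they are prepared by a POVM on the purifying system [20]. We thus have a Bell test with the same statistics. Make all POVMs projective by local Naimark isometries. Equation (S5) then holds with $\varepsilon=17^2\epsilon$.

Let $\tilde V$ be Bob's Naimark isometry followed by $V$, and put $\Lambda^\dagger(\Pi)=\tilde V^\dagger\Pi\tilde V$. Applying $\tilde V^\dagger$ to $\Pi_vV\psi\approx VB^b_v\psi$ gives Eq. (4). The first relation in Eq. (S6) gives the agreement with the first device. The last claim of the Theorem gives the fidelity in a Bell test. ∎

## V. Results for YO-13

Let $\{i,j,k\}=\{1,2,3\}$. Denote the devices for $|k\rangle$, for $|i\rangle\pm|j\rangle$, and for the four sign vectors $s=(1,\pm1,\pm1)$ by $Z_k$, $Y_k^\pm$, and $H_s$. Give them the weights 6, 3, and 1, respectively, and set $w_{uv}=9$. Then $\mathcal W_{\rm opt}=40/3$. This witness uses the same probabilities as that of Ref. [4], with different weights.

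There are four bases, with $T_0=\sum_kZ_k$ and $T_k=Z_k+Y^+_k+Y^-_k$. Put $\sigma_k=s_is_j$ and
$$
N_s=\sum_kY_k^{-\sigma_k},\qquad G_s=3H_s+2N_s-3I,\qquad L=\sum_k(Y_k^++Y_k^-)-2I.
$$
Also put $e_H=\sum_s\tau(H_sN_s)$ and $e_Y=\sum_k\tau(Y_k^+Y_k^-)$. By Eq. (S2),
$$
\delta=\frac43-\sum_s\tau(H_s)+3\sum_b\Big(\alpha_b+\frac12\beta_b\Big)+9e_H.
$$
Each $Y_k^\pm$ occurs in two of the $N_s$, and each pair with different $k$ occurs in exactly one. Expanding the squares therefore gives
$$
\sum_s\|G_s\|^2=12-9\sum_s\tau(H_s)+12e_H-8e_Y+4\|L\|^2-4\tau(L).\tag{S13}
$$
Since $L=\sum_{k=1}^3(T_k-I)-(T_0-I)$, we have $\|L\|^2\le4\sum_b\alpha_b$ and $|\tau(L)|\le\sum_b(\alpha_b+\beta_b)$. Hence
$$
\delta\ge\frac19\sum_s\|G_s\|^2+\frac79\sum_b\alpha_b+\frac{19}{18}\sum_b\beta_b+\frac{23}3e_H.\tag{S14}
$$
In particular $\delta\ge0$. By integrality, noncontextual models obey $\mathcal W\le13$.

In this section, $\approx$ denotes equality up to $O(\sqrt\delta)$ in $\|\cdot\|$. It is preserved under multiplication by bounded operators on either side. Let $X_k=Y^+_k-Y^-_k$ and $M_s=\sum_k\sigma_kX_k$. Equation (S14) gives
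$$
\sum_kZ_k\approx I,\quad Z_iZ_j\approx0,\quad Z_kX_k\approx0,\quad X_k^2\approx I-Z_k,\quad 3H_s\approx I+M_s.
$$
From $H_s^2=H_s$, we get $M_s^2\approx M_s+2I$, that is, $\sum_k\sigma_k(\{X_i,X_j\}-X_k)\approx0$. Multiplying by one $\sigma_k$ and averaging over $s$ yields $X_k\approx\{X_i,X_j\}$.

It follows that $Z_iX_kZ_i\approx0$. Define $U_{ii}=Z_i$ and $U_{ij}=Z_iX_kZ_j$. Then
$$
X_k\approx U_{ij}+U_{ji},\qquad U_{ij}U_{ji}\approx Z_iX_k^2Z_i\approx Z_i,\qquad U_{ij}\approx Z_iX_jX_iZ_j\approx U_{ik}U_{kj}.
$$
So the $U_{ij}$ approximately multiply as the matrix units $|i\rangle\langle j|$. Each of the 13 devices is approximately the same linear combination of the $U_{ij}$ as its ideal projector is of the $|i\rangle\langle j|$.

The operator $V_0=\sum_i|i\rangle\otimes U_{1i}$ therefore obeys
$$
\Pi_vV_0\approx V_0\Pi'_v,\qquad V_0^\dagger V_0\approx I,\qquad V_0V_0^\dagger\approx I_3\otimes Z_1.
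$$
An isometry $V$ from its polar decomposition satisfies $\|V-V_0\|\le\|V_0^\dagger V_0-I\|$. This proves Eq. (2) for $d=3$, with $\Gamma=Z_1$. ∎

For full-rank states, let $\Delta=\sum_sG_s^2+\sum_b(T_b-I)^2+\sum_E\Pi'_u\Pi'_v\Pi'_u$. Equation (S13) gives $\delta\le9\tau(\Delta)\le9\,{\rm tr}(\rho\Delta)/\kappa$. The last trace is measurable through Eq. (S4).

## VI. Details on the fidelity of Peres-24

### A. Complete measurements

Let $Z_g,X_g,Y_g$ be the observables of the row devices corresponding to $\zeta_g,\xi_g,\upsilon_g$, equal to $I$ for $g=0$. Let $z_g,x_g,y_g$ be those of the column devices. Put $\hat Y_g=-Z_gY_g$ and $\hat y_g=-Z_gy_g$ for $g\ne0$.

A symbol without an index denotes the triple over $g\ne0$, with inner product $\langle A,B\rangle=\sum_{g\ne0}{\rm Re}\,\tau(A_g^\dagger B_g)$. Let $\eta_X=\|X-x\|$, and similarly for $Y$ and $Z$. Row and column observables disagree exactly on orthogonal outcomes, so
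$$
\eta_X^2+\eta_Y^2+\eta_Z^2=4\delta.
$$
Put $M=(X+\hat Y)/2$, $M'=(x+\hat y)/2$, $t=\|X-\hat Y\|$, and $r=\|M-M'\|$. Since $\|x-\hat y\|=\eta_Z$, we have $t\le\eta_X+\eta_Y+\eta_Z$ and $r\le(\eta_X+\eta_Y)/2$. Therefore
$$
t^2\le12\delta,\qquad2r^2+\eta_Z^2\le4\delta.\tag{S15}
$$

Let $Q_i$ be the projectors of the coordinate device. Let $\mathcal P$ be the orthogonal projection on triples given by $(\mathcal PA)_g=\sum_iQ_{i+g}A_gQ_i$. The isometry $V=\sum_i|i\rangle\otimes X_iQ_i$ pulls $\zeta_g,\xi_g,\upsilon_g$ back to $Z_g$, $(\mathcal PX)_g$, and $-Z_g(\mathcal PX)_g$. Expanding each projector in the observables of its basis gives
$$
24F\ge6+\langle Z+z,Z\rangle+2\langle M+M',\mathcal PX\rangle.
$$
Let $\nu_0=1$ and $\nu_i=-1$ otherwise, so that $\nu_i\nu_{i+g}=-\chi_g(i)$ for $g\neq0$. The isometry $\sum_i\nu_i|i\rangle\otimes Y_iQ_i$ gives the same bound with $\mathcal P\hat Y$ in place of $\mathcal PX$. Averaging the two,
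$$
24(1-F)\le\tfrac12\eta_Z^2+12-2\|\mathcal PM\|^2-2\langle M',\mathcal PM\rangle.\tag{S16}
$$

Consider the four unitaries $W_g=\nu_gX_gZ_gY_g$. For $g\ne0$,
$$
\sum_h\tau(W_h^\dagger W_{h+g})=-\sum_h\chi_g(h)\,\tau(Y_gZ_hX_gZ_hZ_g)=4\tau\big(\hat Y_g^\dagger(\mathcal PX)_g\big).
$$
Here we used that $\sum_h\chi_g(h)Z_hX_gZ_h=4(\mathcal PX)_g$, which commutes with $Z_g$. The mean $\bar W$ of the $W_g$ minimizes the sum of squared distances to them, so
$$
3-\langle\hat Y,\mathcal PX\rangle=\sum_g\|W_g-\bar W\|^2\le\sum_g\|W_g-I\|^2=t^2.
$$
Thus $\|\mathcal PM\|^2\ge\langle\hat Y,\mathcal PX\rangle\ge3-t^2$. As $\|M\|^2=3-t^2/4$, we get $\|M-\mathcal PM\|^2\le3t^2/4$. With $\|M'\|^2=3-\eta_Z^2/4$, it follows that
$$
\langle M',\mathcal PM\rangle\ge\langle M',M\rangle-\frac34t^2-\frac{\sqrt3}2rt,\qquad\langle M',M\rangle=3-\frac{\eta_Z^2+t^2}8-\frac{r^2}2.
$$
Inserting these bounds into Eq. (S16) and using Eq. (S15),
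$$
24(1-F)\le\frac34\eta_Z^2+r^2+\frac{15}4t^2+\sqrt3\,rt\le(48+\sqrt{72})\,\delta\le57\delta.\tag{S17}
$$
This proves Result 3(i). ∎

For commuting devices, every joint outcome makes at least one row and one column disagree, and the two contributions of that observable to $F$ cancel. The squared expectations of the nine observables in a two-qubit state sum to at most 3. Hence $F\le1/4+\sqrt{8\cdot3}/12<0.66$.

### B. Rank-one projectors in dimension four

Write $\delta=a+c$, where $a$ and $c$ are the sums of $P_{uv}$ within and between the six bases. By Eq. (S2), $\sum_b\alpha_b=2a$. Since $T_b-I$ is a traceless $4\times4$ matrix, $\|T_b-I\|_\infty^2\le3\alpha_b\le0.24$, and so $T_b\ge0.51I$. Consequently, $L_b=\sqrt{T_b}-I$ obeys
$$
\|L_b\|^2\le0.341\,\alpha_b,\qquad\|L_b\|^2_\infty\le1.023\,\alpha_b.
$$
For rows $b$ and columns $b'$, this implies
$$
\|L_b\|_\infty+\|L_{b'}\|_\infty\le2.03\sqrt a,\qquad\sum_{b,b'}\|L_bL_{b'}\|^2\le(0.6a)^2.\tag{S18}
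$$

The operators $Q_v=T_b^{-1/2}\Pi'_vT_b^{-1/2}$ form complete projective measurements. Let $\delta'$ be their deficit. For a row $b$ and a column $b'$, let $O$ and $O'$ be their two versions of the shared observable, and let $N=\sqrt{T_b}\sqrt{T_{b'}}$. Because $\|Q_uNQ_v\|^2=P_{uv}$,
$$
\|ON-NO'\|^2=4c_{bb'}.
$$
Write $N=N_0+L_bL_{b'}$, where $N_0=I+L_b+L_{b'}\ge(1-2.03\sqrt a)I$. We have
$$
{\rm Re}\,\tau[(O-O')(ON_0-N_0O')]=\tau[N_0(O-O')^2].
$$
The Cauchy–Schwarz inequality then gives
$$
(1-2.03\sqrt a)\,\|O-O'\|\le2\sqrt{c_{bb'}}+2\|L_bL_{b'}\|.
$$
Sum in quadrature over the nine observables and use Eq. (S18). With $a=q^2\delta$, $0\le q\le1$, and $\sqrt\delta\le0.2$,
$$
\sqrt{\delta'}\le\frac{\sqrt c+0.6a}{1-2.03\sqrt a}\le\frac{1-0.38q^2}{1-0.406q}\sqrt\delta\le1.15\sqrt\delta.
$$
The last step holds because $0.38q^2-0.4669q+0.15$ has negative discriminant.

Finally, let $\Pi'_v=|v'\rangle\langle v'|$. For a fixed isometry, the square root of the infidelity is the root mean square of $|(I-\Pi_v)V|v'\rangle|$ over the 24 vectors. The mean squared distance between $|v'\rangle$ and $T_b^{-1/2}|v'\rangle$ is $\frac16\sum_b\|L_b\|^2\le(0.34)^2\delta$. The triangle inequality and Eq. (S17), applied to the $Q_v$, give
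$$
\sqrt{1-F}\le\Big(1.15\sqrt{57/24}+0.34\Big)\sqrt\delta\le\sqrt{4.5\,\delta}.
$$
This proves Result 3(ii). ∎
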